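\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Equal-Time Hierarchies for Quantum Transport Theory with Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the hierarchies for the energy moments of the covariant Wigner function can be truncated exactly. For every local field equation of order $M+1$ in time they close at the moment of order $2M$. For fermions in a medium with memory, the moments and their time derivatives up to total order $J$ fix the future of all states if and only if $J\ge2\ell$. The depth $\ell$ of the memory kernel is finite only if the kernel has finite rank. We obtain the exact error of the best closure, and show that the higher transport equations remain redundant for every kernel. For self-consistent collision terms in $\phi^4$ theory, for fermions with a contact interaction and in spinor QED, we prove that no truncation of the mean field type exists at any order. In the first two cases the violation of the best constraint of order $n$ grows at least like $c^n\,n!$.
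\end{abstract}

\maketitle

\section{Introduction}

Quantum transport theory describes a field out of equilibrium through its Wigner function \cite{EH}. The covariant Wigner function ${\cal W}(x,p)$ \cite{VGE} carries the off-shell information, but involves the fields at all times. The equal-time Wigner function \cite{BGR} is suited to initial value problems, but is only the first of the energy moments
\begin{equation}
\label{moments}
W_j(x,\bm p)=\int\frac{dE}{2\pi}\,E^j\,{\cal W}(x,\bm p,E)\,,\qquad j=0,1,2,\dots
\end{equation}
The covariant transport equation and the mass-shell constraint each turn into an infinite hierarchy for these moments. The equal-time approach is useful to the extent that these hierarchies can be truncated.

Zhuang and Heinz \cite{ZH} studied the truncation in the mean field approximation. If the transport equation has degree $M$ in $E$, with $M=0$ for Dirac and $M=1$ for Klein-Gordon fields, there is a closed subgroup of equations for $W_0,\dots,W_{2M}$. They argued that the constraints then give all higher moments and that all further transport equations are redundant. They showed this to all orders for a scalar potential, and for the first step in scalar and spinor QED. Ochs and Heinz \cite{OH} proved it to all orders for Dirac fields in external abelian and non-abelian gauge fields. Whether the truncation survives the memory effects caused by collisions was left as an open problem in Ref.~\cite{ZH}.

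Later work with collisions has been approximate or confined to low orders. Ionescu and Wolter \cite{IW} set up the hierarchies with collision terms, checked the redundancy through second order for the spectral function, and closed the equations by expanding in a memory time. Low-order sum rules were derived in Refs.~\cite{AB,TF}, and a quasiparticle ansatz gives closed equations for three moments \cite{Her}. The closest exact result known to us concerns equilibrium: by counting poles, Canc\`es, Kirsch and Perrin-Roussel \cite{CKP} showed that dynamical mean field theory with a second order self-energy has no solution with a finite bath.

In this paper we prove four statements, none of which uses a gradient expansion or assumes stationarity.
\begin{itemize}
\item[(A)] The truncation at order $2M$ is exact for every local field equation, for every $M$ and every gauge group. This includes scalar QED to all orders.
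\item[(B)] The higher transport equations remain redundant for an arbitrary memory kernel.
\item[(C)] In a given medium, exact truncation is possible if and only if the memory kernel has finite depth $\ell$. The minimal order is then $2\ell$. Below this order the error of the best closure, linear or not, is given by a closed formula.
\item[(D)] The self-consistent collision terms of $\phi^4$ theory, of a contact interaction and of photon exchange admit no truncation of type (A), even for a single solution and with coefficients fitted to it. In the first two cases the violation grows factorially with the order.
\end{itemize}
Statements (B) to (D) answer the question of Ref.~\cite{ZH} for these collision terms: the redundancy survives, but the closed subgroup does not.

Several of our tools are borrowed. The representation of a memory kernel by auxiliary orbitals is taken from Refs.~\cite{GBEK,BE}. The link between finite rank and a finite state space is familiar from linear systems theory \cite{Kal}. Our measure of the violation is a product of recursion (Lanczos) coefficients \cite{Mori}, which have been extended to driven systems \cite{TdC,Driven}. In equilibrium, factorial growth of such products is the subject of the operator growth hypothesis \cite{Parker}.

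Section~\ref{sec2} contains the general formalism and the proofs of (A), (B) and (C). In Sec.~\ref{sec3} we prove (D) for scalar fields and for a contact interaction, and in Sec.~\ref{sec4} we turn to QED. Three technical steps are given in the Appendices.

\section{General Formalism}
\label{sec2}

We set $\hbar=1$ and take all functions of time to be smooth.

\subsection{Hierarchy of energy moments}
\label{sec2a}

Consider a multi-component field which obeys
\begin{equation}
\label{field}
L\psi\equiv\Big[(i\partial_t)^{M+1}+\sum_{a=0}^{M}c_a\,(i\partial_t)^a\Big]\psi=0\,.
\end{equation}
The $c_a$ are matrix-valued differential operators in space. Their coefficients depend on $x$ and may contain external or self-consistent mean fields. The two-point function $\Phi(x_1,x_2)$ of $\psi(x_1)$ and $\psi^\dagger(x_2)$, in either order, is annihilated by $L$ acting on the first argument and by the complex conjugate of $L$ acting on the second.

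We put $x_{1,2}=x\pm y/2$ and attach straight gauge links,
\begin{equation}
W(x,y)=U(x,x_1)\,\Phi(x_1,x_2)\,U(x_2,x)\,.
\end{equation}
The Fourier transform in $y$ is ${\cal W}(x,p)$. In $y$ space the energy is the operator $E=i\partial/\partial y^0$, and Eq.~(\ref{moments}) becomes $W_j=E^jW|_{y^0=0}$. We adopt this as the definition of the moments, so that no assumption about large energies is needed. The spatial Fourier transform plays no role below.

Let $\hat L_1$ and $\hat L_2$ be the two field operators, transferred from $\Phi$ to $W$. They commute, because they act on different arguments and conjugation with the links preserves this. We have $i\partial_{t_1}=E+\frac i2\partial_t$ and $-i\partial_{t_2}=E-\frac i2\partial_t$, and the links only add terms with fewer derivatives. Each $\hat L$ is therefore $E^{M+1}$ plus terms of lower degree in $E$. The transport and constraint operators
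\begin{equation}
\label{GF}
\hat G=\frac{\hat L_1-\hat L_2}{2i}\,,\qquad \hat F=\frac{\hat L_1+\hat L_2}{2}\,,\qquad [\hat F,\hat G]=0\,,
\end{equation}
generate the two hierarchies $T_i=0$ and $C_i=0$, $i\ge0$, where
\begin{subequations}
\label{hier}
\begin{align}
T_i&\equiv E^i\hat GW\big|_{y^0=0}=\sum_{j=0}^{i+M}\hat g_{ij}W_j\,,\\
C_i&\equiv E^i\hat FW\big|_{y^0=0}=W_{i+M+1}+\sum_{j=0}^{i+M}\hat f_{ij}W_j\,.
\end{align}
\end{subequations}
The $\hat g_{ij}$ and $\hat f_{ij}$ are differential operators in $t$, $\bm x$ and $\bm y$. Equations~(\ref{hier}) make sense for any sequence $W_j$, read as a formal power series in $y^0$. The Legendre moments of Ref.~\cite{ZH} are triangular combinations of the $W_j$.

\subsection{Truncating the hierarchy}
\label{sec2b}

The moments of $\hat GW$ are the $T_j$ and those of $\hat FW$ are the $C_j$. Applying Eqs.~(\ref{hier}) to the two sides of $\hat F(\hat GW)=\hat G(\hat FW)$ gives, for any sequence $W_j$ and all $i\ge0$,
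\begin{equation}
\label{syzygy}
T_{i+M+1}+\sum_{j=0}^{i+M}\hat f_{ij}T_j=\sum_{j=0}^{i+M}\hat g_{ij}C_j\,.
\end{equation}
If all $C_j$ vanish and $T_0=\dots=T_M=0$, induction on $i$ shows that all $T_j$ vanish. This proves the first statement.

\medskip\noindent
{\bf (A)} {\em The equations $T_0=\dots=T_M=0$ and $C_0=\dots=C_{M-1}=0$ form a closed subgroup for $W_0,\dots,W_{2M}$. For each solution of this subgroup, the remaining constraints give all higher moments recursively, and all remaining transport equations then hold identically.}
\medskip

To see that the subgroup is an initial value problem, define
\begin{equation}
\Phi_{ab}(t)=(i\partial_{t_1})^a(-i\partial_{t_2})^b\,\Phi\big|_{t_1=t_2=t}\,.
\end{equation}
The $\Phi_{ab}$ with $a+b\le J$ are invertible linear combinations of
\begin{equation}
\label{data}
{\cal D}_J(t)=\{\partial_t^kW_j(t):\ j+k\le J\}\,,
\end{equation}
which we call the data of order $J$. Write Eq.~(\ref{field}) as a first order system with companion matrix ${\cal C}$. Since $i\partial_t\Phi_{ab}=\Phi_{a+1,b}-\Phi_{a,b+1}$, the block $\varrho=(\Phi_{ab})_{a,b\le M}$ obeys
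\begin{equation}
\label{vN}
i\partial_t\varrho={\cal C}\varrho-\varrho\,{\cal C}^\dagger\,,
\end{equation}
and the field equation expresses all other $\Phi_{ab}$ through $\varrho$. Conversely, Eq.~(\ref{vN}) is the equation $T_0=0$ of the first order system. By (A) with $M=0$, each of its solutions extends to a formal series solving that system in both arguments, and the $00$ entry solves $\hat L_1W=\hat L_2W=0$. The subgroup is thus equivalent to Eq.~(\ref{vN}), with $(M+1)^2$ initial functions.

\subsection{Memory terms}
\label{sec2c}

We now include collisions. Let $\psi$ be a fermion field with $N$ components, for instance a Dirac spinor of given momentum in a homogeneous system, or the whole field on a finite lattice. Time runs over $[t_0,t_f]$. We write
\begin{equation}
\Phi^>(t,t')=\langle\psi(t)\psi^\dagger(t')\rangle\,,\qquad
\Phi^<(t,t')=\langle\psi^\dagger(t')\psi(t)\rangle\,,\qquad A=\Phi^>+\Phi^<\,,
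\end{equation}
and take the moments of $\Phi^<$. The self-energies $\Sigma^\gtrless$ are normalized in the same way, and $\Gamma=\Sigma^>+\Sigma^<$ is the memory kernel. With a hermitian mean field Hamiltonian $h(t)$, the spectral function obeys
\begin{equation}
\label{spec}
i\partial_tA(t,t')=h(t)A(t,t')-i\int_{t'}^tds\,\Gamma(t,s)A(s,t')\,,\qquad A(t,t)=1\,,
\end{equation}
and the adjoint equation.

For uncorrelated initial states the Kadanoff-Baym equations \cite{KB} read $R_1=R_2=0$. Here $R_{1,2}=\hat D_{1,2}\Phi-S_{1,2}$, with $(\Phi,\Sigma)$ standing for either $(\Phi^\gtrless,\Sigma^\gtrless)$, and
\begin{subequations}
\label{KB}
\begin{align}
\hat D_1\Phi&=i\partial_t\Phi-h(t)\Phi+i\int_{t_0}^tds\,\Gamma(t,s)\Phi(s,t')\,,\\
\hat D_2\Phi&=-i\partial_{t'}\Phi-\Phi h(t')-i\int_{t_0}^{t'}ds\,\Phi(t,s)\Gamma(s,t')\,,\\
S_1&=i\int_{t_0}^{t'}ds\,\Sigma(t,s)A(s,t')\,,\qquad
S_2=-i\int_{t_0}^tds\,A(t,s)\Sigma(s,t')\,.
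\end{align}
\end{subequations}
Their solution satisfies
\begin{equation}
\label{keldysh}
\Phi(t,t')=A(t,t_0)\Phi(t_0,t_0)A(t_0,t')+\int_{t_0}^tds\int_{t_0}^{t'}ds'\,A(t,s)\Sigma(s,s')A(s',t')\,.
\end{equation}
The transport equation is $R_1-R_2=0$, and its zeroth moment is its restriction to $t=t'$. The constraint is $R_1+R_2=0$. Their mutual consistency has been discussed at first order in gradients \cite{BM}. The following statement is exact.

\medskip\noindent
{\bf (B)} {\em If $\Phi$ obeys the constraint on $[t_0,t_f]^2$ and the zeroth moment of the transport equation, then it obeys the full transport equation. This holds for all kernels $\Gamma$ and $\Sigma$, including self-consistent ones.}
\medskip

Indeed, $\hat D_1$ and $\hat D_2$ commute. Differentiating $S_2$, inserting Eq.~(\ref{spec}) and exchanging the order of integration gives $\hat D_1S_2=\Sigma$. In the same way $\hat D_2S_1=\Sigma$. Hence $\hat D_2R_1=\hat D_1R_2$ for any $\Phi$. Under the hypotheses, $X=R_1=-R_2$ therefore satisfies
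\begin{equation}
(\hat D_1+\hat D_2)X=0\,,\qquad X(t,t)=0\,.
\end{equation}
Put $\tau=(t+t')/2$ and $y=t-t'$, so that the derivative terms add up to $2i\partial_yX$. Let $m(\tau)$ be the maximum of $\|X\|$ over the part of the square with mean time at most $\tau$. Both memory integrals involve only this part, and with supremum norms for $h$ and $\Gamma$,
\begin{equation}
\|\partial_yX\|\le\|h\|\,\|X\|+2\|\Gamma\|\int_{t_0}^\tau d\tau'\,m(\tau')\,.
\end{equation}
Gronwall's inequality in $y$, started on the diagonal, gives $m(\tau)\le{\rm const}\int_{t_0}^\tau m$. A second application, now in $\tau$, gives $m=0$.

In (B) the constraint is used as an equation for a function of two times. For analytic solutions this is the same as imposing all of its moments.

\subsection{Truncation in a medium}
\label{sec2d}

We use the following standard facts \cite{Aro}. A positive semidefinite kernel, called positive below, factorizes as $K(t,t')=k(t)^\dagger k(t')$, where $k(t)$ maps $\mathbb C^N$ into a Hilbert space. If $K$ is smooth or analytic, so is $k$. The rank of $K$ on an interval is the dimension of the span of the ranges of $k(t)$. Sums and pointwise products of positive scalar kernels are positive, and
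\begin{equation}
\rank K\le\rank(K+K')\le\rank K+\rank K'\,.
\end{equation}

Let a medium be given by a positive kernel $\Gamma(t,t')=v(t)^\dagger v(t')$, with $v(t):\mathbb C^N\to{\cal B}$. Following Refs.~\cite{GBEK,BE} we introduce on $\mathbb C^N\oplus{\cal B}$
\begin{equation}
H(t)=\begin{pmatrix}h(t)&v(t)^\dagger\\ v(t)&0\end{pmatrix},\qquad
i\partial_t{\cal U}=H{\cal U}\,,\qquad {\cal U}(t_0)=1\,.
\end{equation}
Let $\iota$ be the embedding of $\mathbb C^N$ and $u(t)={\cal U}(t)^\dagger\iota$. Eliminating the ${\cal B}$ component gives Eq.~(\ref{spec}), so that
\begin{equation}
\label{states}
A(t,t')=u(t)^\dagger u(t')\,,\qquad \Phi^<(t,t')=u(t)^\dagger{\cal N}u(t')\,,\qquad 0\le{\cal N}\le1\,.
\end{equation}
The occupation operator ${\cal N}$ specifies the state of field and medium. A block-diagonal ${\cal N}$ reproduces Eq.~(\ref{keldysh}) with $\Sigma^<(t,t')=v(t)^\dagger{\cal N}v(t')$. The off-diagonal blocks describe initial correlations.

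Fix $t_*\in[t_0,t_f)$, and let ${\cal B}_*$ be the closed span of the ranges of $v(t)$ for $t_*\le t\le t_f$. We define the {\em depth} $\ell$ of the memory as the least number for which the ranges of $v(t_*),\dots,v^{(\ell-1)}(t_*)$ span ${\cal B}_*$. If there is no such number, $\ell=\infty$.

Finite depth implies $\rank\Gamma\le N\ell$ on $[t_*,t_f]$. For analytic $\Gamma$, finite rank conversely implies finite depth, since the derivatives of all orders then span ${\cal B}_*$. For $N=1$ and a stationary medium, $\Gamma=\int d\mu(\Omega)\,e^{-i\Omega(t-t')}$, the depth is the number of points in the support of $\mu$.

Let ${\cal K}_n$ be the span of the ranges of $u^{(a)}(t_*)$ with $a<n$, where $n\ge1$. Let ${\cal K}_*$ be the closed span of the ranges of $u(t)$ for $t_*\le t\le t_f$. In Appendix~\ref{appa} we show that
\begin{equation}
\label{spans}
{\cal U}(t_*){\cal K}_n=\mathbb C^N\oplus{\rm span}\{\ran v^{(a)}(t_*):a\le n-2\}\,,\qquad
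{\cal U}(t_*){\cal K}_*=\mathbb C^N\oplus{\cal B}_*\,.
\end{equation}
Hence ${\cal K}_n={\cal K}_*$ exactly when $n\ge\ell+1$. Also, on every interval,
\begin{equation}
\label{rank}
\rank A=N+\rank\Gamma\,.
\end{equation}

\medskip\noindent
{\bf (C)} {\em The data ${\cal D}_J(t_*)$ determine $W_0(t)$ on $[t_*,t_f]$ for all states if and only if $J\ge2\ell$. If $\ell$ is finite, the moments obey the truncation (A) with $M=\ell$ and state-independent coefficients, for as long as $v,\dots,v^{(\ell-1)}$ span ${\cal B}_*$.}
\medskip

To prove this, note that $\Phi^<_{ab}$ equals $u^{(a)\dagger}{\cal N}u^{(b)}$ up to a phase. If $J\ge2\ell$, the data contain all matrix elements of ${\cal N}$ within ${\cal K}_{\ell+1}={\cal K}_*$, and these fix $\Phi^<$ at later times.

If $J<2\ell$, put $n=\lfloor J/2\rfloor+1\le\ell$ and choose a unit vector $\varphi\in{\cal K}_*$ orthogonal to ${\cal K}_n$. The two states ${\cal N}_\pm=\frac12(1\pm\varphi\varphi^\dagger)$ have the same $\Phi^<_{ab}$ whenever $a<n$ or $b<n$. This covers all $a+b\le J$. Their moments $W_0(t)$ differ by $u(t)^\dagger\varphi\varphi^\dagger u(t)$, which does not vanish identically because $\varphi\in{\cal K}_*$.

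Finally, as long as $v,\dots,v^{(\ell-1)}$ span ${\cal B}_*$, the ranges of $u,\dots,u^{(\ell)}$ span the finite-dimensional space ${\cal K}_*$. A smooth right inverse of this spanning map gives $u^{(\ell+1)}=\sum_{a\le\ell}u^{(a)}d_a(t)$ with smooth matrices $d_a$. The adjoint of this relation is Eq.~(\ref{field}) for $u^\dagger$ with $M=\ell$, so (A) applies. This completes the proof.

As an example take $N=1$, constant $h$, and a single level $\Gamma=\gamma^2e^{-i\Omega(t-t')}$. Then $L=(i\partial_t-h)(i\partial_t-\Omega)-\gamma^2$, and with $\bar E=(h+\Omega)/2$ the closed subgroup is
\begin{gather}
\partial_t(W_1-\bar EW_0)=0\,,\qquad\partial_t(W_2-\bar EW_1)=0\,,\nonumber\\
W_2=2\bar EW_1-(h\Omega-\gamma^2)W_0+\tfrac14\partial_t^2W_0\,.
\end{gather}

For $\ell=\infty$ the failure persists if the noise $\Sigma^<$ is held fixed. Let $t_*=t_0$, let $h$ and $\Gamma$ be analytic, and let ${\cal N}$ have its spectrum in $(0,1)$. Choose $\varphi\in{\cal K}_*$ nonzero and orthogonal to ${\cal K}_{J+1}$, and a unit vector $\xi\in\mathbb C^N$. Adding $\eta(\iota\xi\varphi^\dagger+\varphi\xi^\dagger\iota^\dagger)$ to ${\cal N}$, with small $\eta$, changes neither $\Sigma^\gtrless$ nor ${\cal D}_J$. It changes $\xi^\dagger W_0(t)\xi$ by
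\begin{equation}
2\eta\,{\rm Re}\big[\xi^\dagger A(t,t_0)\xi\ \varphi^\dagger u(t)\xi\big]\,,
\end{equation}
which is nonzero at some $t$ for a suitable $\xi$ and phase of $\varphi$.

\subsection{Error of the best closure}
\label{sec2e}

Suppose that we keep the $\Phi^<_{ab}(t_*)$ with $a,b<n$, which are the initial data of a subgroup with $M=n-1$. From these we try to predict the occupation number $\xi^\dagger W_0(t)\xi$ of a unit vector $\xi$. Any rule is allowed, linear or not. Let $P$ project onto ${\cal K}_n$, and put $\delta=\|(1-P)u(t)\xi\|$. In Appendix~\ref{appb} we show that the smallest achievable worst-case error over all states is exactly
\begin{equation}
\label{minimax}
\varepsilon_n(t)=\begin{cases}\delta\sqrt{1-\delta^2}&\text{if }\delta^2\le\frac12\,,\\[2pt] \frac12&\text{otherwise.}\end{cases}
\end{equation}
Taylor's theorem gives
\begin{equation}
\label{short}
\delta=\frac{(t-t_*)^n}{n!}\,\big\|(1-P)u^{(n)}(t_*)\xi\big\|+O\big((t-t_*)^{n+1}\big)\,.
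\end{equation}
For constant $h$ and a stationary medium of bounded bandwidth, $H$ can be made time independent by giving the medium levels their energies. If its norm is then $\Lambda$, we have $\|u^{(n)}\|\le\Lambda^n$ and $\varepsilon_n\le[\Lambda(t-t_*)]^n/n!$. In such a medium the best closures converge faster than exponentially, although none is exact if the spectrum is continuous.

\section{Self-Consistent Collision Terms}
\label{sec3}

If the self-energy depends on the solution, the state cannot be varied at fixed $\Gamma$. We therefore ask for much less. We say that the hierarchy of a single solution {\em truncates} on an interval if its moments obey both hierarchies (\ref{hier}) there, for some operator $L$ of some order $n=M+1$. The coefficients of $L$ may be fitted to the solution.

In that case $\hat L_1\hat L_2\Phi$ vanishes on the diagonal. For a positive kernel $\Phi=k^\dagger k$ this means $Lk^\dagger=0$, so $\Phi$ has rank at most $Nn$ on the interval. We will show that this does not happen.

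\subsection{Defects of the constraint}
\label{sec3a}

For a positive scalar kernel $K=k^\dagger k$ we define the defect $\beta_n(K;t)$ by
\begin{equation}
\beta_n^2=\min_{c_0,\dots,c_{n-1}}\ \sum_{a,b=0}^{n}c_ac_b^*\,K_{ab}(t)\,,\qquad c_n=1\,.
\end{equation}
This is the mean square residual of the best field equation of order $n$. Equivalently, $\beta_n$ is the distance of $k^{(n)}(t)$ from the span of the lower derivatives. It is a function of the data ${\cal D}_{2n}(t)$. For $N=1$, $\beta_n(A;t_*)$ is the norm appearing in Eq.~(\ref{short}). If the hierarchy truncates at order $n$, differentiating $Lk^\dagger=0$ shows that $\beta_m=0$ for all $m\ge n$.

The normalized defects $x_n=\beta_n^2/(n!)^2$ scale linearly with $K$ and are unchanged by complex conjugation. In Appendix~\ref{appc} we derive three further rules. The first two are
\begin{subequations}
\label{rules}
\begin{align}
x_n(K+K')&\ge x_n(K)+x_n(K')\,,\label{sum}\\
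x_n(KK')&\ge\sum_{a=0}^nx_a(K)\,x_{n-a}(K')\,,\label{prod}
\end{align}
where $KK'$ is the pointwise product. For the third, let $r(t,s)$ satisfy $\partial_t^ar|_{t=s}=\delta_{a,m-1}$ for $a<m$, and put $\tilde K(t,t')=\int_{t_0}^tds\int_{t_0}^{t'}ds'\,r(t,s)K(s,s')r(t',s')^*$. Then
\begin{equation}
\beta_{n+m}(\tilde K;t_0)=\beta_n(K;t_0)\,.\label{shift}
\end{equation}
\end{subequations}
The last rule holds whatever the details of the propagator $r$. This allows us to bound the defects without solving the dynamics.

\subsection{Scalar field theory}
\label{sec3b}

Consider a real field with interaction $\lambda\phi^4/4!$, $\lambda\ne0$, on a periodic lattice with $V$ sites. The initial state is Gaussian, homogeneous and parity invariant, with zero mean field. The mass may depend on time. With the sunset self-energy \cite{AB}, the Kadanoff-Baym equations for $\Phi_{\bm k}=\langle\phi_{\bm k}(t)\phi_{-\bm k}(t')\rangle$ have the integrated form \cite{KB,GL}
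\begin{subequations}
\label{phi4}
\begin{align}
\Phi_{\bm k}(t,t')&=\Phi^{(0)}_{\bm k}(t,t')+\int_{t_0}^tds\int_{t_0}^{t'}ds'\,\rho_{\bm k}(t,s)\,\Pi_{\bm k}(s,s')\,\rho_{\bm k}(t',s')\,,\\
\Pi_{\bm k}&=\frac{\lambda^2}{6V^2}\sum_{\bm k_1+\bm k_2+\bm k_3=\bm k}\Phi_{\bm k_1}\Phi_{\bm k_2}\Phi_{\bm k_3}\,.
\end{align}
\end{subequations}
The full spectral function $\rho_{\bm k}$ is real, with $\rho_{\bm k}=0$ and $\partial_t\rho_{\bm k}=1$ at equal times. The positive kernel $\Phi^{(0)}_{\bm k}$ is the initial covariance, propagated with the solutions of the homogeneous equation.

Take any solution and hold its $\rho$ and $\Phi^{(0)}$ fixed. On a short interval, iteration of Eqs.~(\ref{phi4}) is a contraction and converges to that solution. All iterates are positive, so $\Phi_{\bm k}$ and $\Pi_{\bm k}$ are positive near $t_0$.

Let $\bar x_n$ be the average of $x_n(\Phi_{\bm k};t_0)$ over $\bm k$, so that $\bar x_0=\langle\phi^2\rangle$ at $t_0$. The rules (\ref{rules}) with $m=2$ give
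\begin{equation}
\label{recphi}
(n+1)^2(n+2)^2\,\bar x_{n+2}\ge\frac{\lambda^2}{6}\sum_{a+b+c=n}\bar x_a\bar x_b\bar x_c\,.
\end{equation}
We claim that $\bar x_{2j}\ge(j+1)\bar x_0\kappa^j$ with $\kappa=\lambda^2\bar x_0^2/11520$. Assume this up to $j$, put $n=2j$, and keep only the even indices on the right. Since $\sum_{a+b+c=j}(a+1)(b+1)(c+1)=\binom{j+5}{5}$, we find
\begin{equation}
\frac{\bar x_{2j+2}}{(j+2)\bar x_0\kappa^j}\ge\frac{\lambda^2\bar x_0^2}{6}\,\frac{(j+3)(j+4)(j+5)}{480\,(j+1)(2j+1)^2}\ge\frac{\lambda^2\bar x_0^2}{6\cdot1920}=\kappa\,,
\end{equation}
which is the induction step. As $11520<108^2$, we obtain the following bound.

\medskip\noindent
{\bf (D1)} {\em For every solution of Eqs.~(\ref{phi4}) and all $j\ge0$,}
\begin{equation}
\label{D1}
\Big[\frac1V\sum_{\bm k}\beta_{2j}^2(\Phi_{\bm k};t_0)\Big]^{1/2}\ge(2j)!\,\langle\phi^2\rangle^{1/2}\left(\frac{|\lambda|\langle\phi^2\rangle}{108}\right)^j.
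\end{equation}
{\em For no mode does the hierarchy truncate on an interval starting at $t_0$.}
\medskip

The last assertion holds because the minimum over $\bm k$ also obeys Eq.~(\ref{recphi}), and $\min_{\bm k}\Phi_{\bm k}(t_0,t_0)>0$ by the uncertainty relation.

The bound applies at arbitrarily weak coupling. Up to a geometric factor, it is the fastest growth compatible with analyticity at $t_0$. It also excludes a finite energy window as an exact property of the solution, since frequencies bounded by $\Lambda$ would give $\beta_n\le{\rm const}\,\Lambda^n$.

\subsection{Fermions with a contact interaction}
\label{sec3c}

For spin-$\frac12$ fermions on the lattice with an on-site coupling $\lambda\neq0$, in a homogeneous and spin-symmetric state, each mode has $N=1$. The mean field $h_{\bm k}(t)$ is arbitrary. The second Born self-energy is
\begin{equation}
\label{born}
\Sigma^\gtrless_{\bm k}=\frac{\lambda^2}{V^2}\sum_{\bm k_1,\bm k_2}\Phi^\gtrless_{\bm k_1}\Phi^\gtrless_{\bm k_2}\big(\Phi^\lessgtr_{\bm k_1+\bm k_2-\bm k}\big)^*\,.
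\end{equation}

For uncorrelated initial data, positivity near $t_0$ follows from Eq.~(\ref{keldysh}) by iteration, as before. The rules (\ref{rules}) with $m=1$ and $r=A$ give
\begin{equation}
(n+1)^2\,\bar x^\gtrless_{n+1}\ge\lambda^2\sum_{a+b+c=n}\bar x^\gtrless_a\bar x^\gtrless_b\bar x^\lessgtr_c\,.
\end{equation}
The starting values are $\bar x^<_0=\nu$ and $\bar x^>_0=1-\nu$, where $\nu$ is the filling per spin. The sum has $(n+1)(n+2)/2$ terms, so induction gives $\bar x_n^\gtrless\ge\bar x_0^\gtrless[\lambda^2\nu(1-\nu)/2]^n$. In particular:

\medskip\noindent
{\bf (D2)} {\em For every uncorrelated initial state and all $n\ge0$,}
\begin{equation}
\label{D2}
\frac1V\sum_{\bm k}\beta_n^2(\Phi^<_{\bm k};t_0)\ge\nu\,(n!)^2\left[\frac{\lambda^2\nu(1-\nu)}{2}\right]^n.
\end{equation}

By Eq.~(\ref{sum}) the same lower bound holds for $A$. The factor $1/n!$ in Eq.~(\ref{short}), which caused the fast convergence in a medium of bounded bandwidth, is thus cancelled by the self-consistent collisions.

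The failure is not a transient caused by the initial state. The next statement holds at all times and allows initial correlations.

\medskip\noindent
{\bf (D3)} {\em Suppose that on some interval all $\Phi^\gtrless$ are positive and their sum obeys Eq.~(\ref{spec}) with the self-energy (\ref{born}). If $0<\Phi_{\bm k}^<(t,t)<1$ there for a mode $\bm k$, then $A_{\bm k}$ and $\Gamma_{\bm k}$ have infinite rank on this interval. The hierarchies of $\Phi_{\bm k}^>$ and $\Phi_{\bm k}^<$ therefore cannot both truncate.}
\medskip

We drop the index $\bm k$ and assume that $A$, and with it $\Phi^\gtrless$, has finite rank. Choose a time at which the number $r_>$ of consecutive nonzero defects $\beta_0,\beta_1,\dots$ of $\Phi^>$ is maximal. Nearby, these defects stay nonzero, and $\beta_{r_>}$ vanishes identically by maximality. The factor $k(t)$ of $\Phi^>$ then solves a linear differential equation of order $r_>$, so $\Phi^>$ has rank $r_>$ on this neighborhood and on its subintervals. Shrink the interval once more in the same way for $\Phi^<$, which defines $r_<$. Both numbers are at least one.

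The term $\bm k_1=\bm k_2=\bm k$ in Eq.~(\ref{born}) shows that $\Gamma$ exceeds
\begin{equation}
\label{diag}
\frac{\lambda^2}{V^2}\Big[(\Phi^>)^2(\Phi^<)^*+(\Phi^<)^2(\Phi^>)^*\Big]
\end{equation}
by a positive kernel. By Eq.~(\ref{prod}), $\beta_n(\Gamma)>0$ for all $n\le2(r_>-1)+(r_<-1)$. With Eq.~(\ref{rank}) this gives
\begin{equation}
r_>+r_<\ge\rank A=1+\rank\Gamma\ge2r_>+r_<-1\,.
\end{equation}
Hence $r_>=1$, and by symmetry $r_<=1$.

We may thus write $\Phi^>=p(t)p(t')^*$ and $\Phi^<=q(t)q(t')^*$ with nonvanishing functions $p$ and $q$. Now $\rank A\le2$ implies $\rank\Gamma\le1$, so by Eq.~(\ref{diag}) the functions $p^2q^*$ and $q^2p^*$ are proportional. For $z=p/q$ this says that $z^2/z^*$ is constant, and by continuity $z$ is constant. Then $\rank A=1$ and $\Gamma=0$, which contradicts Eq.~(\ref{diag}). So $A$ has infinite rank, and by Eq.~(\ref{rank}) so does $\Gamma$.

\section{Application to QED}
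\label{sec4}

\subsection{Scalar QED}

In a classical background, the Klein-Gordon equation has the form (\ref{field}) with $M=1$ and $L=(i\partial_t-eA_0)^2+\bm D^2-m^2$. By (A), the equations $T_0=T_1=C_0=0$ for $W_0$, $W_1$ and $W_2$ contain the complete dynamics of the moments. On the constraints, Eq.~(\ref{syzygy}) reads
\begin{equation}
T_{i+2}=-\sum_{j=0}^{i+1}\hat f_{ij}T_j\,.
\end{equation}
The case $i=0$ is the relation found in Ref.~\cite{ZH} by explicit commutator algebra. The cases $i\ge1$ supply the orders left open there. Nothing changes for a non-abelian background, since only the invertibility of the links was used.

\subsection{Spinor QED}

In a classical background the Dirac equation has $M=0$, and (A) reproduces the result of Ref.~\cite{OH}: only the equations of Ref.~\cite{BGR} are dynamical.

We now add photon exchange. We work in Coulomb gauge on a finite periodic grid, and include the classical field and the Coulomb Hartree-Fock term in $h(t)$. With the dressed fermion line, the one-loop self-energy is
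\begin{equation}
\label{photon}
\Sigma^\gtrless(t,t')=e^2\sum_{\sigma,\sigma'}D^\gtrless_{\sigma\sigma'}(t,t')\,Y_\sigma\,\Phi^\gtrless(t,t')\,Y_{\sigma'}^\dagger\,.
\end{equation}
Here $\sigma$ labels the transverse, linearly polarized photon modes. The vertices $Y_\sigma\propto\bm\alpha\cdot\bm\epsilon_\sigma\,e^{i\bm q_\sigma\cdot\bm x}$ are invertible, because $(\bm\alpha\cdot\bm\epsilon_\sigma)^2=1$. The photon correlators $D^\gtrless$ may be free or dressed. We require only that they are positive kernels and invertible at $t=t'=t_0$.

\medskip\noindent
{\bf (D4)} {\em Let $e\ne0$ and let the initial state be uncorrelated, with $\Phi^<(t_0,t_0)\ne0$. Then $\Phi^<$ has infinite rank, and its hierarchy does not truncate, on any interval starting at $t_0$.}
\medskip

We omit the superscript. Iterating Eq.~(\ref{keldysh}) at fixed $A$ and $D$ shows that $\Phi$ is positive near $t_0$. Choose $\chi$ such that $D(t_0,t_0)\chi$ is the basis vector of one mode, and put
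\begin{equation}
f(t)=\frac{D(t,t_0)\chi}{\sqrt{\chi^\dagger D(t_0,t_0)\chi}}\,,\qquad B(t)=e\sum_\sigma f_\sigma(t)Y_\sigma\,.
\end{equation}
By the Cauchy-Schwarz inequality, $D(t,t')-f(t)f(t')^\dagger$ is positive. Hence $\Sigma(t,t')-B(t)\Phi(t,t')B(t')^\dagger$ is positive. The matrix $B$ is invertible at $t_0$ and therefore nearby, which gives $\rank\Sigma\ge\rank\Phi$ on short intervals.

On the other hand, the rank of a kernel $k^\dagger k$ is the dimension of the space of functions $t\mapsto k(t)^\dagger\varphi$. By Eq.~(\ref{keldysh}), this space for $\Phi$ is the sum of two parts. The first consists of the functions $A(t,t_0)z$ with $z\in\ran\Phi(t_0,t_0)$. The second is the image of the space for $\Sigma$ under $g\mapsto\int_{t_0}^tds\,A(t,s)g(s)$. The sum is direct, since the second part vanishes at $t_0$. The integral map is injective, since its derivative is a Volterra operator of the second kind. Thus
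\begin{equation}
\rank\Phi=\rank\Phi(t_0,t_0)+\rank\Sigma\ge1+\rank\Phi\,,
\end{equation}
and the rank is infinite.

If the photons are free and one mode has nonzero occupation, then $D^>$ and $D^<$ both exceed a common kernel $ff^\dagger$, with $B(t)$ invertible at all times. For positive $\Phi^\gtrless$ the kernel $\Gamma-BAB^\dagger$ is then positive, and Eq.~(\ref{rank}) shows that $A$ has infinite rank on every interval.

\section{Conclusions}

The exact truncation of the equal-time hierarchies has two ingredients, and collisions affect them differently. The redundancy of the higher transport equations comes from the fact that the field equation acts independently on the two time arguments. It holds for all local field equations and survives arbitrary memory terms for first order fields. The closed subgroup, on the other hand, requires two-point functions of finite rank. In a given medium it exists precisely when the memory has finite depth $\ell$, and the mean field order $2M$ is then replaced by $2\ell$.

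Self-consistent scattering feeds products of the two-point function back into the memory kernel. In the three theories considered this forces infinite rank. For $\phi^4$ theory and the contact interaction it also forces factorial growth of the defects, with explicit constants.

These results have some limits. The statements with collisions concern finitely many field components, although the bounds (\ref{D1}) and (\ref{D2}) do not depend on the volume. These bounds are proved at the initial time, and at later times we have only the statements about the rank. In a given medium we have treated all closures. For self-consistent collision terms we have excluded closures of type (A) with arbitrary coefficients, but not every conceivable nonlinear relation among the moments. An analogue of Eq.~(\ref{minimax}) for the nonlinear problem remains to be found.

\appendix

\section{The spaces ${\cal K}_n$ and ${\cal K}_*$}
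\label{appa}

From $u={\cal U}^\dagger\iota$ we have ${\cal U}u^{(a)}=(\partial_t+iH)^a\iota$. Moreover
\begin{equation}
(\partial_t+iH)\iota=i\iota h+iv\,,\qquad(\partial_t+iH)v^{(a)}=v^{(a+1)}+i\iota\,v^\dagger v^{(a)}\,.
\end{equation}
By induction, for $a\ge1$ the operator ${\cal U}u^{(a)}$ equals $iv^{(a-1)}$ plus a combination of $\iota,v,\dots,v^{(a-2)}$ with matrix coefficients on the right. This triangular relation gives the first of Eqs.~(\ref{spans}).

The space $\mathbb C^N\oplus{\cal B}_*$ is invariant under $H(t)$ for $t\ge t_*$. It therefore contains the ranges of ${\cal U}(t_*)u(t)$. Let $\varphi$ in this space be orthogonal to all of these ranges. Then $\varphi(t)={\cal U}(t){\cal U}(t_*)^\dagger\varphi$ has no $\mathbb C^N$ component for $t\ge t_*$. The ${\cal B}$ component of $i\partial_t\varphi=H\varphi$ shows that $\varphi(t)$ is constant, and the $\mathbb C^N$ component gives $v(t)^\dagger\varphi=0$. Hence $\varphi=0$, which proves the second of Eqs.~(\ref{spans}).

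\section{The best closure}
\label{appb}

The retained data are equivalent to $P{\cal N}P$. Write ${\cal N}=\frac12(1+Z)$ with hermitian $Z$ and $\|Z\|\le1$. The quantity to be predicted is $\frac12+\frac12w^\dagger Zw$, where $w=u(t)\xi$ is a unit vector.

If $\delta=0$ the prediction is exact. If $\delta=1$, the choices $Z=\pm ww^\dagger$ show that the error is $\frac12$. Otherwise write $w=cp+\delta q$, with $c=\sqrt{1-\delta^2}$ and unit vectors $p=Pp$ and $q=(1-P)q$.

For $\delta\le c$, use the prediction $\frac12+\frac12(c^2-\delta^2)\,p^\dagger Zp$. Its error is $\frac12|{\rm Tr}\,ZQ|$, where in the basis $p,q$
\begin{equation}
Q=\begin{pmatrix}\delta^2&c\delta\\ c\delta&\delta^2\end{pmatrix}.
\end{equation}
The eigenvalues are $\delta^2\pm c\delta$, so the trace norm is $2c\delta$ and the error is at most $c\delta$. No rule does better, since the states $Z=\pm(pq^\dagger+qp^\dagger)$ have the same data and give the values $\frac12\pm c\delta$.

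For $\delta>c$, the prediction $\frac12$ has error at most $\frac12$. With $w_\perp=\delta p-cq$, the states
\begin{equation}
Z=\pm\Big(ww^\dagger-\frac{c^2}{\delta^2}\,w_\perp w_\perp^\dagger\Big)
\end{equation}
both have $PZP=0$ and give the values $1$ and $0$. This proves Eq.~(\ref{minimax}).

\section{Rules for the defects}
\label{appc}

The quantity $\beta_n^2$ is the minimum of an expression linear in $K$. The minimum of a sum is at least the sum of the minima, which gives Eq.~(\ref{sum}).

The product $KK'$ has the factor $k\otimes k'$. Let $e_a$ be the part of $k^{(a)}$ orthogonal to the lower derivatives, and define $e'_a$ in the same way. The $e_a$ are mutually orthogonal with norms $\beta_a(K)$, and some of them may vanish. Let ${\cal Z}$ be the span of the $e_a\otimes e'_b$ with $a+b<n$. By the Leibniz rule, all derivatives of $k\otimes k'$ of order less than $n$ lie in ${\cal Z}$, while
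\begin{equation}
(k\otimes k')^{(n)}=\sum_{a=0}^n\binom na\,e_a\otimes e'_{n-a}+\text{an element of }{\cal Z}\,.
\end{equation}
The terms of the sum are orthogonal to each other and to ${\cal Z}$. Therefore
\begin{equation}
\beta_n^2(KK')\ge\sum_{a=0}^n\binom na^2\beta_a^2(K)\,\beta_{n-a}^2(K')\,,
\end{equation}
and division by $(n!)^2$ gives Eq.~(\ref{prod}).

The kernel $\tilde K$ has the factor $\tilde k(t)=\int_{t_0}^tds\,r(t,s)^*k(s)$. Its derivatives of order less than $m$ vanish at $t_0$, and
\begin{equation}
\tilde k^{(m)}(t)=k(t)+\int_{t_0}^tds\,\partial_t^mr(t,s)^*\,k(s)\,.
\end{equation}
Hence $\tilde k^{(n+m)}(t_0)$ equals $k^{(n)}(t_0)$ plus a combination of lower derivatives of $k$ at $t_0$. The spans of the lower derivatives agree by the same relation, and Eq.~(\ref{shift}) follows.

\end{document}
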